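\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Existence of Steady Multiple Vortex Patches
to the Vortex-wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wang showed that, near any strict local minimum point of the
Kirchhoff-Routh function of a bounded planar domain, the vortex-wave system has
steady solutions made of small vortex patches and point vortices. We give a
short, self-contained proof of their theorem. Its main step, the sharp bound on
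the size of the patches, is reduced to the triangle inequality for the metric
$\ln(1+|x-y|/\varepsilon)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The velocity $\mathbf v$ and the pressure $P$ of an ideal fluid obey the Euler
equations
\[
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad
\nabla\cdot\mathbf v=0 .
\]
In two dimensions the flow carries along its own vorticity
$\omega=\partial_1\mathbf v_2-\partial_2\mathbf v_1$. If the fluid fills the
plane, then $\mathbf v=K*\omega$, where $K(x)=-Jx/(2\pi|x|^2)$ and
$J(a,b)=(b,-a)$. Taking for the vorticity a sum of point masses $\kappa_i$ at
points $x_i$, and discarding the action of each mass on itself, leads to the
point vortex model \cite{L}. The vortex-wave system of Marchioro and Pulvirenti
\cite{MP} lets a distributed vorticity and point vortices move together:
\[
\begin{cases}
\partial_t\omega+\big(K*\omega+\sum_j\kappa_jK(\cdot-x_j)\big)\cdot\nabla\omega=0,\\[2pt]
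\dfrac{dx_i}{dt}=K*\omega(x_i)+\sum_{j\neq i}\kappa_jK(x_i-x_j).
\end{cases}
\]

In a bounded domain, the equilibria of point vortices are the critical points of
the Kirchhoff-Routh function, and one may look for steady flows with small vortex
cores near them. For the Euler equations, Turkington \cite{T} found a single
steady patch by maximizing the kinetic energy. Elcrat and Miller \cite{EM}
obtained several cores near a strict local minimum point, and Cao, Peng and Yan
\cite{CPY} obtained patches near a non-degenerate critical point by a reduction
method. For the vortex-wave system, Cao and Wang treated one point vortex in
\cite{CW1}. In \cite{CW} they allowed any number of patches and point vortices,
with arbitrary signs, near a strict local minimum point that may be degenerate.

The aim of this note is a simpler proof of the theorem of \cite{CW}. We keep the
variational problem used there. The difficulty lies in showing that the patches
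of a maximizer, whose areas are of order $\varepsilon^2$, have diameters of order
$\varepsilon$. The established route is due to Turkington. One bounds the kinetic
energy of the cores by an integration by parts and a Sobolev inequality, deduces
a bound for the Lagrange multipliers, and concludes by estimating the vorticity
in small discs. In \cite{CW} the integration by parts needs, in addition, a
preliminary bound for the multipliers and a sign condition on auxiliary circles,
and the whole estimate takes six lemmas. The later constructions of concentrated
energy maximizers that we know, for instance \cite{CWZ,W,WZ}, also follow
Turkington's scheme.

We replace this chain by one observation (Lemma \ref{size}). On the disc where a
patch $A$ is sought, the stream function is, up to a bounded error, an affine
function of the mean distance $m(x)$ from $x$ to the points of $A$ in the metric
\[
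d(x,y)=\ln\Big(1+\frac{|x-y|}{\varepsilon}\Big).
\]
Maximality bounds $m$ at one point of $A$, and hence at a nearby point outside
$A$. Since $A$ is a level set, $m$ is then bounded on all of $A$, and the
inequality $d(x,x')\le m(x)+m(x')$ bounds the diameter. The energy of the cores,
the Sobolev inequality for it and the auxiliary circles are not needed, and each
patch is treated on its own, whatever its sign.

The other ingredients are known. Lemmas \ref{exist} and \ref{patch} are the usual
compactness and bathtub arguments, see \cite{T} and \cite[Section 2]{CWW}. We
locate the patches by comparing them with their translates, a familiar device of
the vorticity method, where \cite{CW} uses the Riesz rearrangement inequality. We
check stationarity by the chain rule, as in \cite{CWn,CWW}, where \cite{CW} uses
area-preserving flows. The splitting $\ln r=\ln(1+r)-\ln(1+1/r)$ and the
subadditivity of $\ln(1+r)$ are standard tools for the planar
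Schr\"odinger-Poisson system \cite{CiW}. We have not seen them used in the
present way to bound a vortex core.

Section 2 sets up the equations and states the theorem. Section 3 studies the
maximizers, and Section 4 verifies that they are steady solutions.

\section{Main result}

\subsection{Notations}

The fluid occupies a smooth, bounded, simply connected domain
$D\subset\mathbb R^2$. We write its Dirichlet Green's function as
\[
G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}-h(x,y),
\]
so that $h$ is symmetric and smooth on $D\times D$, and we put
$H(x)=\frac12h(x,x)$. For nonzero real numbers $\kappa_1,\dots,\kappa_k$ and
distinct points $x_1,\dots,x_k\in D$, the Kirchhoff-Routh function is
\[
\mathcal K_k(x_1,\dots,x_k)=-\sum_{i\neq j}\kappa_i\kappa_jG(x_i,x_j)
+\sum_{i=1}^k\kappa_i^2h(x_i,x_i),
\]
where the first sum runs over ordered pairs. We set $\sigma_i=\sgn(\kappa_i)$ and
$\partial(f,g)=\nabla f\cdot J\nabla g$. The symbols $|A|$ and $I_A$ stand for the
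area and the characteristic function of a set $A$, and $B_r(x)$ is an open disc.

We quote two textbook facts.
\begin{itemize}
\item[(F1)] If $\omega\in L^\infty(D)$, then
$\psi=\int_DG(\cdot,y)\omega(y)\,dy$ belongs to $C^1(D)\cap W^{2,2}_{loc}(D)$, and
$-\Delta\psi=\omega$ a.e.\ \cite[Lemma 4.1, Theorem 9.9]{GT}.
\item[(F2)] If $u\in W^{1,1}_{loc}$ and $c\in\mathbb R$, then
$\nabla(u-c)^+=I_{\{u>c\}}\nabla u$, and $\nabla u=0$ a.e.\ on $\{u=c\}$
\cite[Lemmas 7.6, 7.7]{GT}.
\end{itemize}

\subsection{Vortex-wave system in bounded domains}

Let $k=p+l$. A vorticity $\omega\in L^\infty(D)$ and $l$ point vortices of
strengths $\kappa_{p+1},\dots,\kappa_k$, placed at distinct points
$x_{p+1},\dots,x_k\in D$, generate the velocity $J\nabla\Psi$, where
\begin{equation}\label{Psi}
\Psi=\psi+\sum_{j=p+1}^k\kappa_jG(x_j,\cdot),\qquad
\psi=\int_DG(\cdot,y)\omega(y)\,dy .
\end{equation}
The configuration is steady when this velocity leaves $\omega$ unchanged and no
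point vortex moves. The precise meaning is that of \cite{CW}.

\begin{definition}
We call $(\omega,x_{p+1},\dots,x_k)$ a steady weak solution of the vortex-wave
system if
\begin{equation}\label{eq1}
\int_D\omega\,\partial(\Psi,\phi)\,dx=0\qquad\text{for all }\phi\in C_c^\infty(D),
\end{equation}
and
\begin{equation}\label{eq2}
\nabla\Big(\psi+\sum_{j>p,\ j\neq i}\kappa_jG(x_j,\cdot)-\kappa_iH\Big)(x_i)=0,
\qquad i=p+1,\dots,k.
\end{equation}
\end{definition}

\subsection{Main result}

Let $\bar x=(\bar x_1,\dots,\bar x_k)$ be a strict local minimum point of
$\mathcal K_k$. Fix any $\delta>0$ so small that the discs
$B_i=B_\delta(\bar x_i)$ have pairwise disjoint closures contained in $D$, and
that $\bar x$ is the only minimum point of $\mathcal K_k$ on
$\overline{B_1}\times\dots\times\overline{B_k}$.

\begin{theorem}[Cao and Wang \cite{CW}]\label{main}
Let $p,l\ge1$ and $k=p+l$, and let $\bar x$ and $\delta$ be as above. There are
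$\lambda_0,C>0$ such that, for each $\lambda>\lambda_0$, the vortex-wave system
has a steady weak solution $(\omega^\lambda,x_{p+1}^\lambda,\dots,x_k^\lambda)$
with
\begin{equation}\label{m1}
\omega^\lambda=\sum_{i=1}^p\omega_i^\lambda,\qquad
\omega_i^\lambda=\sigma_i\lambda I_{A_i^\lambda},\qquad
\int_D\omega_i^\lambda\,dx=\kappa_i .
\end{equation}
With $\Psi^\lambda$ given by \eqref{Psi}, the patches satisfy
\begin{equation}\label{m2}
A_i^\lambda=\{x\in B_i:\sigma_i\Psi^\lambda(x)>c_i^\lambda\}
\ \text{ for some }c_i^\lambda>0,\qquad
\diam A_i^\lambda\le C\lambda^{-1/2}.
\end{equation}
As $\lambda\to+\infty$,
\begin{equation}\label{m3}
\frac1{\kappa_i}\int_Dx\,\omega_i^\lambda\,dx\to\bar x_i\quad(1\le i\le p),\qquad
x_j^\lambda\to\bar x_j\quad(p<j\le k).
\end{equation}
\end{theorem}

\begin{remark}
In the statement in the arXiv version of \cite{CW}, the first limit in
\eqref{m3} is misprinted: the factor $1/\kappa_i$ is missing, and $\bar x_i$
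carries a superscript $\lambda$. Formula \eqref{m3} is what is proved there.
\end{remark}

\section{Variational problem}

For $i\le p$, define $\varepsilon_i>0$ by $\lambda\pi\varepsilon_i^2=|\kappa_i|$,
and take $\lambda$ so large that $2\varepsilon_i\le\delta$. We omit the
superscript $\lambda$. The constants $C$, and those implied by $O(\cdot)$, depend
only on $D$, $\delta$, $\bar x$ and the strengths. Let
\begin{gather*}
N_i=\Big\{\omega_i\in L^\infty(D):0\le\sigma_i\omega_i\le\lambda I_{B_i},\
\int_D\omega_i\,dx=\kappa_i\Big\},\\
\mathcal M=N_1\times\dots\times N_p\times
\overline{B_{p+1}}\times\dots\times\overline{B_k}.
\end{gather*}
For $\mu=(\omega_1,\dots,\omega_p,x_{p+1},\dots,x_k)\in\mathcal M$ we put
$\omega=\sum_{i\le p}\omega_i$. The energy of \cite{CW} is
\begin{equation}\label{E}
\mathcal E(\mu)=\frac12\int_D\omega\psi\,dx+\sum_{j>p}\kappa_j\psi(x_j)
+\frac12\sum_{\substack{i,j>p\\ i\neq j}}\kappa_i\kappa_jG(x_i,x_j)
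-\sum_{j>p}\kappa_j^2H(x_j).
\end{equation}

To separate its singular part, let $\mu_i$ be the measure $\omega_i\,dx$ if
$i\le p$, and the point mass $\kappa_i$ at $x_i$ if $i>p$. Then
$\mathcal E(\mu)=\sum_{i\le p}S(\omega_i)+R(\mu)$, where
\begin{align*}
S(\omega_i)&=\frac1{4\pi}\iint\ln\frac1{|x-y|}\,\omega_i(x)\omega_i(y)\,dx\,dy,\\
R(\mu)&=\frac12\sum_{\substack{1\le i,j\le k\\ i\neq j}}\iint G\,d\mu_i\,d\mu_j
-\frac12\sum_{i=1}^k\iint h\,d\mu_i\,d\mu_i .
\end{align*}
Each $\mu_i$ has constant sign and mass $\kappa_i$, and each kernel in $R$ is
Lipschitz on the relevant set $\overline{B_i}\times\overline{B_j}$. Hence
$|R|\le C$ on $\mathcal M$. For the same reason, if every $\mu_i$ is concentrated
within distance $r$ of a point $z_i\in\overline{B_i}$, then
\begin{equation}\label{R}
R(\mu)=-\tfrac12\mathcal K_k(z_1,\dots,z_k)+O(r).
\end{equation}

\begin{lemma}\label{exist}
$\mathcal E$ attains its maximum on $\mathcal M$.
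\end{lemma}

\begin{proof}
Each $N_i$ is a nonempty, bounded, closed and convex subset of $L^2(D)$. So, along
a subsequence of a maximizing sequence, $\omega_i^n\rightharpoonup\omega_i\in N_i$
weakly in $L^2(D)$ and $x_j^n\to x_j\in\overline{B_j}$. The first term of
\eqref{E} converges because the kernel $G\in L^2(D\times D)$ defines a compact
operator. The second converges because $G(x_j^n,\cdot)\to G(x_j,\cdot)$ uniformly
on $B_1\cup\dots\cup B_p$. The last two are continuous in the points.
\end{proof}

For each $\lambda$ we now fix a maximizer $\mu$, with stream function $\Psi$.

\begin{lemma}\label{patch}
For each $i\le p$ there is $c_i\in\mathbb R$ such that
$\omega_i=\sigma_i\lambda I_{A_i}$ a.e., where
$A_i=\{x\in B_i:\sigma_i\Psi(x)>c_i\}$. In particular $|A_i|=\pi\varepsilon_i^2$.
\end{lemma}

\begin{proof}
Let $u$ be the restriction of $\sigma_i\Psi$ to $B_i$. By (F1), $u$ is bounded,
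$u\in W^{2,2}(B_i)$ and $-\Delta u=|\omega_i|$ a.e. Put
$c_i=\inf\{t:|\{u>t\}|\le\pi\varepsilon_i^2\}$, which is finite since
$0<\pi\varepsilon_i^2<|B_i|$. Then
$|\{u>c_i\}|\le\pi\varepsilon_i^2\le|\{u\ge c_i\}|$, so there is a set $F$ of area
$\pi\varepsilon_i^2$ with $\{u>c_i\}\subset F\subset\{u\ge c_i\}$. The segment
from $\omega_i$ to $\sigma_i\lambda I_F$ lies in $N_i$. Differentiating
$\mathcal E$ along it at $\omega_i$, and using that both ends have the same
integral, we get
\[
0\ge\int_{B_i}\Psi\,(\sigma_i\lambda I_F-\omega_i)\,dx
=\int_{B_i}(u-c_i)(\lambda I_F-|\omega_i|)\,dx .
\]
The last integrand is nonnegative, so it vanishes a.e. Thus $|\omega_i|=\lambda$
a.e.\ on $\{u>c_i\}$, and $\omega_i=0$ a.e.\ on $\{u<c_i\}$. Finally, (F2) applied
to $u$ and then to $\partial_1u$ and $\partial_2u$ gives $|\omega_i|=-\Delta u=0$
a.e.\ on $\{u=c_i\}$.
\end{proof}

The next lemma is the heart of the proof.

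\begin{lemma}\label{size}
For each $i\le p$ we have
$c_i\ge\frac{|\kappa_i|}{2\pi}\ln\frac1{\varepsilon_i}-C$ and
$\diam A_i\le C\varepsilon_i$.
\end{lemma}

\begin{proof}
Write $A=A_i$ and $\varepsilon=\varepsilon_i$, and set
\[
d(x,y)=\ln\Big(1+\frac{|x-y|}{\varepsilon}\Big),\qquad
m(x)=\frac1{|A|}\int_Ad(x,y)\,dy .
\]
Since $1+s+t\le(1+s)(1+t)$ for $s,t\ge0$, the function $d$ is a metric. Averaging
the triangle inequalities for $x,x',y$ over $y\in A$ gives
\begin{equation}\label{tri}
|m(x)-m(x')|\le d(x,x')\le m(x)+m(x').
\end{equation}
In the identity
\[
\ln\frac1{|x-y|}=\ln\frac1\varepsilon-d(x,y)
+\ln\Big(1+\frac{\varepsilon}{|x-y|}\Big),
\]
the last term is positive, and its average over $y\in A$ is at most
\[
\frac1{|A|}\int_A\frac{\varepsilon\,dy}{|x-y|}
\le\frac1{|A|}\int_{B_\varepsilon(x)}\frac{\varepsilon\,dy}{|x-y|}+1=3 .
\]
The contributions of $h$ and of the other vortices to $\Psi$ are $O(1)$ on $B_i$.
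Therefore
\begin{align}
\sigma_i\Psi(x)&=\frac{|\kappa_i|}{2\pi}\Big(\ln\frac1\varepsilon-m(x)\Big)+O(1),
\qquad x\in B_i,\label{pot}\\
S(\omega_i)&=\frac{\kappa_i^2}{4\pi}
\Big(\ln\frac1\varepsilon-\frac1{|A|}\int_Am\,dx\Big)+O(1).\label{self}
\end{align}

Compare $\mu$ with the element of $\mathcal M$ in which $\omega_i$ alone is
replaced by $\tilde\omega_i=\sigma_i\lambda I_{B_\varepsilon(\bar x_i)}$. Since
$|R|\le C$,
\[
S(\omega_i)\ge S(\tilde\omega_i)-C\ge\frac{\kappa_i^2}{4\pi}\ln\frac1{2\varepsilon}-C .
\]
By \eqref{self}, there is a point $a\in A$ with $m(a)\le C$.

The disc $a+\frac{2\varepsilon}{\delta}(B_i-a)$ has radius $2\varepsilon$,
contains $a$, and lies in $B_i$. Its area exceeds $|A|$, so it contains a point
$b\notin A$. As $|a-b|\le4\varepsilon$, \eqref{tri} gives
$m(b)\le m(a)+\ln5\le C$. By Lemma \ref{patch} and \eqref{pot},
\[
c_i\ge\sigma_i\Psi(b)\ge\frac{|\kappa_i|}{2\pi}\ln\frac1\varepsilon-C .
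\]
On $A$ we have $\sigma_i\Psi>c_i$, so \eqref{pot} now gives $m\le C$ throughout
$A$. By \eqref{tri}, $d(x,x')\le C$ for all $x,x'\in A$, and so
$|x-x'|\le e^C\varepsilon$.
\end{proof}

It remains to locate the vortices. Put $z_i=\kappa_i^{-1}\int_Dx\,\omega_i\,dx$
for $i\le p$, and $z_j=x_j$ for $j>p$. By convexity,
$z=(z_1,\dots,z_k)\in\overline{B_1}\times\dots\times\overline{B_k}$.

\begin{lemma}\label{place}
$z\to\bar x$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{size}, each $\mu_i$ is concentrated within distance
$C\lambda^{-1/2}$ of $z_i$. Translate each $\mu_i$ by $\bar x_i-z_i$. For large
$\lambda$ the result $\tilde\mu$ belongs to $\mathcal M$. Translations do not
change $S$, so $R(\tilde\mu)\le R(\mu)$, and \eqref{R} yields
\[
\mathcal K_k(z)\le\mathcal K_k(\bar x)+C\lambda^{-1/2}.
\]
Every limit point of $z$ thus minimizes $\mathcal K_k$ on the compact set
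$\overline{B_1}\times\dots\times\overline{B_k}$, and hence equals $\bar x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{patch}, \ref{size} and \ref{place} give \eqref{m1}, \eqref{m2} and
\eqref{m3} for large $\lambda$. They also show that, for large $\lambda$,
\[
\overline{A_i}\subset B_i\quad(i\le p),\qquad x_i\in B_i\quad(i>p).
\]

For $i>p$, the point $x_i$ is therefore an interior maximum point of
$\mathcal E$ when the other variables are frozen. By \eqref{E}, the gradient of
$\mathcal E$ in $x_i$ is $\kappa_i$ times the left side of \eqref{eq2}. This
proves \eqref{eq2}.

For $i\le p$, let $w_i=(\sigma_i\Psi-c_i)^+$ in $B_i$ and $w_i=0$ elsewhere. Since
$w_i$ is supported in $\overline{A_i}\subset B_i$, (F2) shows that
$w_i\in W^{1,2}(D)$ and
$\lambda\nabla w_i=\sigma_i\lambda I_{A_i}\nabla\Psi=\omega_i\nabla\Psi$. For any
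$\phi\in C_c^\infty(D)$ the field $J\nabla\phi$ is divergence-free, so
\[
\int_D\omega\,\partial(\Psi,\phi)\,dx
=\lambda\sum_{i=1}^p\int_D\nabla w_i\cdot J\nabla\phi\,dx=0 .
\]
This proves \eqref{eq1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPY} D. Cao, S. Peng and S. Yan, Planar vortex patch problem in
incompressible steady flow, \emph{Adv. Math.} 270 (2015), 263--301.

\bibitem{CW1} D. Cao and G. Wang, Steady vortex patch solutions to the
vortex-wave system, arXiv:1803.07429.

\bibitem{CW} D. Cao and G. Wang, Existence of steady multiple vortex patches to
the vortex-wave system, \emph{Pacific J. Math.} 308 (2020), 257--279. Our
comparisons refer to arXiv:1805.02323.

\bibitem{CWn} D. Cao and G. Wang, A note on steady vortex flows in two
dimensions, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1153--1159.

\bibitem{CWW} D. Cao, G. Wang and Y. Wang, Boundary regularity, finiteness and
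stability of energy-maximizing vortex patches, arXiv:2611.19694.

\bibitem{CWZ} D. Cao, G. Wang and W. Zhan, Desingularization of vortices for 2D
steady Euler flows via the vorticity method, arXiv:1910.03758.

\bibitem{CiW} S. Cingolani and T. Weth, On the planar Schr\"odinger-Poisson
system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 169--197.

\bibitem{EM} A. R. Elcrat and K. G. Miller, Rearrangements in steady multiple
vortex flows, \emph{Comm. Partial Differential Equations} 20 (1995), 1481--1490.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{L} C. C. Lin, On the motion of vortices in two dimensions. I. Existence
of the Kirchhoff-Routh function, \emph{Proc. Natl. Acad. Sci. USA} 27 (1941),
570--575.

\bibitem{MP} C. Marchioro and M. Pulvirenti, On the vortex-wave system, in
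\emph{Mechanics, Analysis and Geometry: 200 Years after Lagrange},
North-Holland, Amsterdam, 1991, 79--95.

\bibitem{T} B. Turkington, On steady vortex flow in two dimensions. I, II,
\emph{Comm. Partial Differential Equations} 8 (1983), 999--1030, 1031--1071.

\bibitem{W} G. Wang, Stability of two-dimensional steady Euler flows with
concentrated vorticity, arXiv:2111.09476.

\bibitem{WZ} G. Wang and B. Zuo, Stable plane Euler flows with concentrated and
sign-changing vorticity, arXiv:2301.07239.

\end{thebibliography}
\end{document}
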